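\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\z{\mathsf Z}
\def\ze{\mathsf Z_{\mathsf e}}
\def\zo{\mathsf Z_{\mathsf o}}
\def\ord{\operatorname{ord}}
\def\eps{\varepsilon}

\title{Primitive divisors on congruent number curves:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Everest, Mclaren and Ward found uniform Zsigmondy bounds for elliptic
divisibility sequences on the curves $y^2=x^3-T^2x$. We give a short proof
of their theorem which uses nothing about elliptic curves beyond the
addition formula. One inequality covers all three of their cases. It also
gives the best possible bound, first obtained by Ingram, without canonical
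heights, Thue equations or machine computation.
\end{abstract}

\section{Introduction}

A \emph{primitive divisor} of the term $B_n$ of an integer sequence
$B=(B_n)_{n\ge1}$ is a prime that divides $B_n$ and none of
$B_1,\dots,B_{n-1}$.

\begin{definition}
The \emph{Zsigmondy bound} $\z(B)$ is the supremum of the indices $n$ at
which $B_n$ has no primitive divisor. It is taken to be $0$ if there is no
such index.
\end{definition}

The name recalls Zsigmondy's theorem~\cite{Z}, which gives the bound $6$ for
the sequences $a^n-b^n$ with $a>b>0$ coprime. Bilu, Hanrot and
Voutier~\cite{BHV} obtained the bound $30$ for Lucas and Lehmer sequences.

Now let $P$ be a rational point of infinite order on an elliptic curve $E$
over $\mathbb Q$ in Weierstrass form. For $n\ge1$ put
\[
x(nP)=\frac{A_n}{B_n},\qquad \gcd(A_n,B_n)=1,\quad B_n>0.
\]
The denominators form the \emph{elliptic divisibility sequence} $B_{E,P}$.
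Silverman~\cite{S} proved that $\z(B_{E,P})$ is finite. Everest, Mclaren and
Ward~\cite{EMW} then gave explicit bounds, uniform along the family of
congruent number curves. These were sharpened by Ingram~\cite{I}, and
extended to the curves $y^2=x^3+ax$ by Voutier and Yabuta~\cite{VY} (see
also Verzobio~\cite{V}).

The aim of this note is to prove the main theorem of~\cite{EMW}, in Ingram's
sharp form, directly from the group law.

\section{Main results}

\begin{definition}
The \emph{even} and \emph{odd Zsigmondy bounds} $\ze(B)$ and $\zo(B)$ are
defined like $\z(B)$, with $n$ restricted to even and to odd values
respectively.
\end{definition}

\begin{theorem}\label{main}
Let $T$ be a positive square-free integer, and let $P$ be a rational point
of infinite order on
\[
E:\quad y^2=x^3-T^2x.
\]
Then $\ze(B_{E,P})\le2$. If $x(P)$ is negative or is a rational square, then
$\zo(B_{E,P})\le1$.
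\end{theorem}

This contains~\cite[Theorem~2.2]{EMW}. The bounds there are $\ze\le10$ in
general, $\zo\le3$ when $x(P)<0$, and $\zo\le21$ when $x(P)$ is a square.
Neither bound in Theorem~\ref{main} can be lowered.

\begin{example}\label{ex5}
If $T=5$ and $P=(-4,6)$, then $\z(B_{E,P})=1$. This
is~\cite[Example~2.3]{EMW}.
\end{example}

\begin{example}\label{ex15}
If $T=15$ and $P=(-\frac{15}{4},\frac{225}{8})$, then $\z(B_{E,P})=2$.
\end{example}

A few more lines recover two further cases, also due to Ingram~\cite{I}.

\begin{theorem}\label{second}
With $E$ and $P$ as in Theorem~\ref{main}, if $x(P)-T$ or $x(P)+T$ is a
rational square, then $\zo(B_{E,P})\le1$.
\end{theorem}

We do not treat the other families of curves in~\cite{EMW}, or the results
on indices divisible by $5$ in~\cite{I,V,VY}.

\subsection{Comparison with earlier proofs}

The overall plan is Silverman's, as it is in~\cite{EMW}: a term with no
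primitive divisor is bounded by a product of earlier terms, and the sequence
grows too fast for this. In~\cite{EMW} growth is measured by the canonical
height. That requires two estimates of Bremner, Silverman and
Tzanakis~\cite{BST}, namely a lower bound for the canonical height and a
bound for its distance from the na\"\i ve height. Each of the three cases
then needs its own lower bound for $B_n$, with error terms in $\log T$. The
sharp results of~\cite{I,VY} combine height estimates with Thue equations
for the small indices.

Here we work with $x/T$, which removes $T$ from the estimates, and make two
observations. First, the hypotenuse $c_n$ of the primitive right triangle
attached to $nP$ satisfies
\[
c_{km}\ge c_m^{k^2},
\]
with no error term. This and the trivial bound $c_1\ge5$ replace all the
height theory. Second, in every case of Theorem~\ref{main} the numerator of
$x(nP)/T$ is smaller in absolute value than the square of its denominator.
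This replaces the three lower bounds.

Several ingredients have antecedents. A similar rescaling underlies Ingram's
passage to Thue equations. The formulas for the sum and product of
$x(R\pm S)$ are those of the usual proof of the parallelogram law for
heights~\cite[Section~VIII.6]{AEC}. The effect of doubling on the hypotenuse
goes back to Fermat (see~\cite{HH}), addition of triangles is described
in~\cite{C}, and the hypotenuse is compared with the na\"\i ve height
in~\cite{HKLW}. Lemma~\ref{local} adapts the classical Nagell--Lutz
argument~\cite[Chapter~II]{ST}, and Lemma~\ref{noprim} is the analogue
of~\cite[Lemma~3.3]{EMW} for the rescaled sequence. Lemma~\ref{runge} is a
very simple case of Runge's method; a different difference of two squares
is factored in~\cite{EMW}. All the lemmas are proved in full below.

Section~\ref{proofmain} contains the proof of Theorem~\ref{main}. The
examples are verified in Section~\ref{examples}, and Theorem~\ref{second} is
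proved in Section~\ref{proofsecond}.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Throughout, $p$ and $q$ denote primes. For $n\ne0$ the point $nP$ has
infinite order, so neither of its coordinates is zero. Write
\[
t_n=\frac{T}{x(nP)}=\frac{b_n}{a_n},\qquad \gcd(a_n,b_n)=1,\quad b_n>0,
\]
and put $t_0=b_0=0$, $a_0=1$.

If $R=(x,y)$ and $S=(x',y')$ are points of infinite order with $x\ne x'$,
the chord and tangent construction gives
\begin{equation}\label{chord}
x(R\pm S)=\frac{(x+x')(xx'-T^2)\mp2yy'}{(x-x')^2},\qquad
x(2R)=\left(\frac{x^2+T^2}{2y}\right)^2.
\end{equation}
By the equation of $E$, the product of the two values $x(R\pm S)$ is
$(xx'+T^2)^2/(x-x')^2$. Hence for all integers $m,k$ we have $1+t_mt_k\ne0$
and
\begin{equation}\label{add}
t_{m+k}\,t_{m-k}=\left(\frac{t_m-t_k}{1+t_mt_k}\right)^2,\qquad
t_{m+k}+t_{m-k}=\frac{2(t_m+t_k)(1-t_mt_k)}{(1+t_mt_k)^2}.
\end{equation}
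(For $mk=0$ this is trivial, and for $m=\pm k$ it is the doubling formula.)

Let $\eps_n=2$ if $a_n$ and $b_n$ are both odd, and $\eps_n=1$ otherwise.
Define
\[
c_n=\frac{a_n^2+b_n^2}{\eps_n},\qquad
d_n=\frac{4a_nb_n(a_n^2-b_n^2)}{\eps_n^2}.
\]
Then $c_n$ is an odd integer and $d_n$ is an even integer. They are coprime,
since a common odd prime factor would divide both $a_n$ and $b_n$. For
$n\ne0$, the equation of $E$ reads
\[
Td_n=\left(\frac{2b_n^2\,y(nP)}{\eps_nT}\right)^2.
\]
So $d_n>0$, and $T\mid d_n$ because $T$ is square-free. In particular
$|a_1|$ and $b_1$ are distinct positive integers. Also, \eqref{add} gives
$t_2=d_1/c_1^2$, so $b_2=d_1$. It follows that
\begin{equation}\label{start}
c_1\ge5,\qquad T\mid b_2,\qquad \eps_2=1.
\end{equation}

The first two lemmas concern divisibility. Congruences are taken in the ring
of \emph{$q$-integral} numbers, the rationals with denominator prime to $q$.

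\begin{lemma}\label{local}
For $e\ge1$, the set $G=\{m\in\mathbb Z: q^e\mid b_m\}$ is a subgroup of
$\mathbb Z$. If $m\in G$ and $j\ge0$, then
\[
t_{jm}\equiv j^2t_m\pmod{q^{3e}}.
\]
\end{lemma}

\begin{proof}
Clearly $0\in G$. Let $m,k\in G$, so that $t_mt_k\equiv0\pmod{q^{2e}}$.
By~\eqref{add}, the two numbers $q^{-e}t_{m\pm k}$ have $q$-integral sum and
product. They are therefore $q$-integral, so $m\pm k\in G$. The second
formula in~\eqref{add} also gives
\[
t_{m+k}+t_{m-k}\equiv2t_m+2t_k\pmod{q^{3e}}.
\]
Apply this to the pair $(jm,m)$ and use induction on $j$.
\end{proof}

\begin{lemma}\label{noprim}
If $n\ge3$ and $B_n$ has no primitive divisor, then $b_n$ divides
$\prod_{p\mid n}p^2b_{n/p}$.
\end{lemma}

\begin{proof}
For $k\ge1$ the denominator of $y(kP)^2$ is $B_k^3$, so $B_k$ is a square.
From $A_k/B_k=Ta_k/b_k$ we get $B_k\mid b_k\mid TB_k$. As $T$ is
square-free,
\begin{equation}\label{Bb}
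q\mid B_k\quad\Longleftrightarrow\quad q^2\mid b_k.
\end{equation}

Suppose that $\ord_q(b_n)=1$. Then $q\nmid B_n$, so $q\mid T$, and
$q\mid b_2$ by~\eqref{start}. Since $\gcd(2,n)$ is a proper divisor of $n$,
it divides $n/p$ for some $p\mid n$. Lemma~\ref{local} gives
$q\mid b_{n/p}$.

Suppose instead that $\ord_q(b_n)\ge2$. By~\eqref{Bb} and the hypothesis,
$q^2\mid b_m$ for some $m$ with $1\le m<n$. Now $\gcd(m,n)$ divides some
$n/p$, so $e=\ord_q(b_{n/p})\ge2$ by Lemma~\ref{local}. The same lemma gives
$t_n\equiv p^2t_{n/p}\pmod{q^{3e}}$. Since
$\ord_q(p^2t_{n/p})\le e+2<3e$, we conclude that
$\ord_q(b_n)=\ord_q(p^2b_{n/p})$.
\end{proof}

The next two lemmas concern size.

\begin{lemma}\label{growth}
For all $k,m\ge1$ we have $c_{km}\ge c_m^{k^2}$.
\end{lemma}

\begin{proof}
It is enough to show that, for all integers $m,k$,
\begin{equation}\label{convex}
c_{m+k}\,c_{m-k}\ge c_m^2c_k^2.
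\end{equation}
Indeed, the ratio $c_{(j+1)m}/c_{jm}$ equals $c_m$ at $j=0$, and
by~\eqref{convex} it is multiplied by at least $c_m^2$ each time $j$
increases by one. So it is at least $c_m^{2j+1}$, and the product over
$0\le j<k$ gives the lemma.

Write $(a,b)=(a_m,b_m)$ and $(a',b')=(a_k,b_k)$, and put
\[
U=aa'+bb',\quad V=ab'-a'b,\quad X=aa'-bb',\quad Y=ab'+a'b.
\]
Then
\begin{gather*}
U^2+V^2=X^2+Y^2=(a^2+b^2)(a'^2+b'^2),\\
XY-UV=2ab(a'^2-b'^2),\qquad XY+UV=2a'b'(a^2-b^2).
\end{gather*}
With the subscripts $m\pm k$ shortened to $\pm$, formula~\eqref{add} says
that
\[
(a_+a_-,\ a_+b_-+a_-b_+,\ b_+b_-)=r\,(U^2,\ 2XY,\ V^2)
\]
for some non-zero rational $r$. An odd prime in the denominator of $r$ would
divide $U$, $V$ and $XY$. It would then divide $X^2+Y^2$, hence both $X$ and
$Y$, and hence all of $aa',bb',ab',a'b$. This is impossible because
$\gcd(a,b)=\gcd(a',b')=1$. So the denominator of $r$ is a power of $2$. Now
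\begin{align*}
(a_+^2+b_+^2)(a_-^2+b_-^2)
&=(a_+a_--b_+b_-)^2+(a_+b_-+a_-b_+)^2\\
&=r^2\bigl((U^2-V^2)^2+4X^2Y^2\bigr)\\
&=r^2\bigl((U^2+V^2)^2+4(XY-UV)(XY+UV)\bigr)\\
&=(r\eps_m\eps_k)^2\,(c_m^2c_k^2+d_md_k).
\end{align*}
The last factor is odd, so it divides the odd part of the left-hand side,
which is $c_+c_-$. Since $d_md_k\ge0$, this proves~\eqref{convex}.
\end{proof}

\begin{lemma}\label{runge}
If $n\ge1$ and $x(nP)$ is negative or a square, then
\begin{equation}\label{ab}
|a_n|<b_n^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $nP=(x,y)$, so that $y^2/x=T^2(a_n^2-b_n^2)/b_n^2$. If $x<0$, this gives
$|a_n|<b_n$. If $x$ is a square, then $a_n>0$ and $a_n^2-b_n^2=w^2$ for a
positive integer $w$, so $b_n^2=(a_n-w)(a_n+w)>a_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n\ge3$, and assume that $n$ is even or that $x(P)$ is negative or a
square. If $n$ is even, then $x(nP)$ is a square by~\eqref{chord}. If $n$ is
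odd, then $x(nP)/x(P)$ is a square, because $t_1t_3,t_3t_5,\dots$ are
non-zero squares by~\eqref{add}. In every case Lemma~\ref{runge} applies.
From now on we use only $n\ge3$ and~\eqref{ab}.

Put $\rho(n)=\sum_{p\mid n}p^{-2}$. Since $(2j+1)^2>4j(j+1)$,
\begin{equation}\label{rho}
\rho(n)<\frac14+\frac19+\sum_{j\ge2}\frac1{4j(j+1)}=\frac{35}{72}.
\end{equation}

Suppose that $B_n$ has no primitive divisor. By~\eqref{ab} we have
$c_n\le(b_n^2-1)^2+b_n^2\le b_n^4$, while $b_k^2<\eps_kc_k$ for every $k$.
Lemmas~\ref{noprim} and~\ref{growth} therefore give
\[
c_n\le b_n^4\le\prod_{p\mid n}p^8b_{n/p}^4
<\prod_{p\mid n}p^8\eps_{n/p}^2c_{n/p}^2
\le c_n^{2\rho(n)}\prod_{p\mid n}p^8\eps_{n/p}^2.
\]
Now $c_n\ge c_1^{n^2}\ge5^{n^2}$, $1-2\rho(n)>0$ and $\eps_{n/p}\le2\le p$.
Hence
\begin{equation}\label{final}
5^{n^2(1-2\rho(n))}<\prod_{p\mid n}p^8\eps_{n/p}^2\le n^{10}.
\end{equation}
It remains to see that this is false for every $n\ge3$. Note that
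$n^2/\log n$ is increasing in this range.

If $n\ge30$, then~\eqref{rho} and~\eqref{final} give $5^{n^2/360}<n$. This
fails at $n=30$, since $5^{5/2}>30$, and so for all larger $n$.

If $7\le n<30$, then $n$ has at most two distinct prime factors. So
$\rho(n)\le\frac{13}{36}$, and~\eqref{final} gives $5^{n^2/36}<n$. This
fails at $n=7$, since $5^{49/36}>5^{4/3}>7$, and so for all larger $n$.

For the four remaining values, compare the first two members
of~\eqref{final} directly, using $\eps_2=1$ when $n=6$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
n&3&4&5&6\\ \hline
5^{n^2(1-2\rho(n))}&5^7&5^8&5^{23}&5^{10}\\
\text{upper bound for the product}
 &4\cdot3^8&4\cdot2^8&4\cdot5^8&4\cdot6^8
\end{array}
\]
In each column the power of $5$ is the larger number. The only close
comparisons are $78125>26244$ and $9765625>6718464$. This contradiction
shows that $B_n$ has a primitive divisor.
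\end{proof}

\section{Explicit examples}\label{examples}

In both examples $x(P)<0$, so Theorem~\ref{main} leaves only $B_1$ and $B_2$
to be inspected. Recall that $x(2P)=Tc_1^2/d_1$.

\smallskip\noindent
\textsc{Example~\ref{ex5}.} We have $(a_1,b_1)=(-4,5)$, $c_1=41$ and
$d_1=720$, so $x(2P)=1681/144$. Thus $B_1=1$ has no primitive divisor, while
$B_2=144$ has two.

\smallskip\noindent
\textsc{Example~\ref{ex15}.} We have $(a_1,b_1)=(-1,4)$, $c_1=17$ and
$d_1=240$, so $x(2P)=289/16$. Since $B_1=4$, the term $B_2=16$ has no
primitive divisor.

\section{Proof of Theorem~\ref{second}}\label{proofsecond}

Let $n\ge3$ be odd. By the proof of Theorem~\ref{main}, it suffices to
establish~\eqref{ab}. Choose $\theta=\pm T$ so that $x(P)-\theta$ is a
square. The sum and product of the values $x(R\pm S)$ in~\eqref{chord} give
\[
\bigl(x(R+S)-\theta\bigr)\bigl(x(R-S)-\theta\bigr)
=\left(\frac{xx'-T^2-\theta(x+x')}{x-x'}\right)^2.
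\]
Take $S=P$ and $R=2P,4P,\dots$ in turn. No factor on the left vanishes,
because $P$ has infinite order. Hence $x(nP)-\theta$ is a non-zero square.

If $x(nP)<0$, then Lemma~\ref{runge} applies. Otherwise $x(nP)>T$, so
$a_n>b_n$. By the equation of $E$, the number $x(nP)(x(nP)+\theta)$ is a
square, and therefore so is $a_n(a_n\pm b_n)$, where the sign is that of
$\theta$. The two factors are positive and coprime. So $a_n=u^2$ and
$a_n\pm b_n=w^2$ for distinct positive integers $u$ and $w$. Then
$b_n=|u-w|(u+w)>u$, which gives~\eqref{ab}.\qed

\begin{thebibliography}{99}

\bibitem{BHV} Yu.~Bilu, G.~Hanrot and P.~M. Voutier, Existence of primitive
divisors of Lucas and Lehmer numbers, \emph{J. Reine Angew. Math.} 539
(2001), 75--122.

\bibitem{BST} A.~Bremner, J.~H. Silverman and N.~Tzanakis, Integral points
in arithmetic progression on $y^2=x(x^2-n^2)$, \emph{J. Number Theory} 80
(2000), 187--208.

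\bibitem{C} S.~Chan, Rational right triangles of a given area,
arXiv:1706.05919.

\bibitem{EMW} G.~Everest, G.~Mclaren and T.~Ward, Primitive divisors of
elliptic divisibility sequences, \emph{J. Number Theory} 118 (2006), 71--89.

\bibitem{HH} L.~Halbeisen and N.~Hungerb\"uhler, A theorem of Fermat on
congruent number curves, arXiv:1803.09604.

\bibitem{HKLW} T.~A. Hulse, C.~I. Kuan, D.~Lowry-Duda and A.~Walker, A
shifted sum for the congruent number problem, arXiv:1804.02570.

\bibitem{I} P.~Ingram, Elliptic divisibility sequences over certain curves,
\emph{J. Number Theory} 123 (2007), 473--486.

\bibitem{AEC} J.~H. Silverman, \emph{The Arithmetic of Elliptic Curves},
Graduate Texts in Mathematics 106, Springer, 1986.

\bibitem{S} J.~H. Silverman, Wieferich's criterion and the $abc$-conjecture,
\emph{J. Number Theory} 30 (1988), 226--237.

\bibitem{ST} J.~H. Silverman and J.~Tate, \emph{Rational Points on Elliptic
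Curves}, Springer, 1992.

\bibitem{V} M.~Verzobio, Primitive divisors of elliptic divisibility
sequences for elliptic curves with $j=1728$, arXiv:2001.09634.

\bibitem{VY} P.~Voutier and M.~Yabuta, Primitive divisors of certain
elliptic divisibility sequences, \emph{Acta Arith.} 151 (2012), 165--190;
arXiv:1009.0872.

\bibitem{Z} K.~Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math.
Phys.} 3 (1892), 265--284.

\end{thebibliography}

\end{document}
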